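\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\net}{\mathbb L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\begin{center}
{\bf OPTIMAL APPROXIMATION OF THE GAUSSIAN FREE FIELD\\ AND OF ITS LEVEL SETS ON A LARGE DISCRETE TORUS}
\end{center}
\begin{center}
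Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $d\geq3$ we determine, in boxes of every size, the order of the smallest uniform error with which the zero-average Gaussian free field on the discrete torus of side length $N$ can be coupled to the Gaussian free field on $\Z^d$. For boxes of side length $N-w$ with $w=o(N)$ this error is asymptotic to $\kappa(w)\sqrt{\ln(N/w)}$, where $\kappa(w)\sim\kappa_*w^{1-d/2}$ is given by a variational formula. In particular, the error can be made to vanish if and only if $w^{d-2}/\ln N\to\infty$. The approximation was previously known for $w=N^\delta$ with $\delta>\frac12$.

We also prove that the same condition is necessary and sufficient for the approximation of a single level set.
\end{abstract}

\section{Introduction}

This article is about the following question: in how large a part of the discrete torus, and how accurately, can the zero-average Gaussian free field be replaced by the Gaussian free field on $\Z^d$, $d\geq3$? Ab\"acherli \cite{A} coupled the two fields with uniformly small error outside a layer of width $N^\delta$, $\delta\in(\frac12,1)$, and observed that a layer of bounded width does not suffice. We show that the critical width is of order $(\ln N)^{1/(d-2)}$, and we identify the error of the best coupling together with its leading constant.

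The theorem of \cite{A} is a counterpart of the couplings between random walk on the torus and random interlacements in \cite{TW} and \cite{CT}. It transfers to the torus results on level-set percolation in $\Z^d$, a model whose phase transition is now known to be sharp \cite{DGRS}. It is also the main tool in the study of the extremes of the zero-average field in \cite{DH}. The Green function estimates of \cite{A} were sharpened in \cite{AK}, and local couplings on expanders appear in \cite{AC}, \cite{C} and \cite{CK}. To our knowledge the range $\delta>\frac12$ has not been enlarged, and no obstruction was known for layers of diverging width.

To state the results, fix $d\geq3$ and put $\alpha\coloneqq\frac{d-2}2$. We identify functions on $\T\coloneqq(\Z/N\Z)^d$ with $N$-periodic functions on $\Z^d$. With $p_t$ the transition function of the rate-one simple random walk on $\Z^d$, let
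\begin{equation}\label{green}
g(x)\coloneqq\int_0^\infty p_t(x)\,dt,\qquad
G(x)\coloneqq\int_0^\infty\Big(\sum_{v\in\Z^d}p_t(x+Nv)-N^{-d}\Big)dt .
\end{equation}
The Gaussian free field $\varphi$ and the zero-average Gaussian free field $\Psi$ are the centered Gaussian fields with covariances $g(x-y)$ and $G(x-y)$. For an integer $1\leq w\leq N$ set
\[
B=B_{N,w}\coloneqq\{0,\ldots,N-w\}^d,\qquad L\coloneqq N-w+1 .
\]
Thus $B$ has $L$ vertices per side, and in the torus its opposite faces are separated by a gap of width $w$. For $w=1$ it covers the whole torus. Writing $\|u\|_B\coloneqq\max_B|u|$, we study
\begin{equation}\label{W}
W(N,w)\coloneqq\inf\big\{\E_\Q\|\Psi-\varphi\|_B\ \big|\ \Q\text{ is a coupling of $\Psi$ and $\varphi$}\big\}.
\end{equation}
The couplings need not be jointly Gaussian.

Our main result, Theorem \ref{main}, shows that for large $N$ and all $1\leq w\leq N$,
\begin{equation}\label{i1}
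W(N,w)\asymp\Big(\frac{L}{Nw}\Big)^{\alpha}\sqrt{\ln(2N/w)} .
\end{equation}
It also gives the exact asymptotics at both ends of this range:
\begin{align}
W(N,w)&\sim\kappa(w)\sqrt{\ln(N/w)}&&\text{if }w/N\to0,\label{i2}\\
W(N,w)&\sim(2\pi)^{-1/2}\,|\mathfrak m_d|\,N^{2-d}\sqrt{\capa(B)}&&\text{if }L/N\to0.\label{i3}
\end{align}
Here $\kappa(w)$ is defined by the variational formula \eqref{kappa} and satisfies $w^\alpha\kappa(w)\to\kappa_*\in(0,\infty)$. The non-zero constant $\mathfrak m_d$ is given in \eqref{md}, and $\capa$ is the capacity in $\Z^d$. In terms of
\begin{equation}\label{wc}
w_c(N,\eps)\coloneqq\big(\kappa_*^2\,\eps^{-2}\ln N\big)^{1/(d-2)},
\end{equation}
we deduce in Corollary \ref{threshold} that for fixed $\eps>0$ and $\eta\in(0,1)$,
\begin{equation}\label{i4}
\lim_{N\to\infty}\ \sup_\Q\ \Q\big[\|\Psi-\varphi\|_B\leq\eps\big]=
\begin{cases}1&\text{if }w\geq(1+\eta)w_c,\\ 0&\text{if }w\leq(1-\eta)w_c.\end{cases}
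\end{equation}
For percolation one only needs to enclose the level set of $\Psi$ above a given $h$ between those of $\varphi$ above $h+\eps$ and $h-\eps$. Theorem \ref{level} shows that this weaker requirement leads to the same threshold:
\begin{equation}\label{i5}
\begin{split}
&\text{for any fixed $h$, these inclusions can be achieved in $B$ with high}\\
&\text{probability for every $\eps>0$ if and only if $w^{d-2}/\ln N\to\infty$.}
\end{split}
\end{equation}

The proof of \eqref{i2} goes as follows. A weighted average that straddles the gap has different variances under $\Psi$ and $\varphi$. The maxima over its translates therefore differ under every coupling, and this gives the lower bound. Conversely, any one average can be coupled with an error equal to the difference of the two standard deviations. The difficulty is to do so for all averages at once. We write both fields as normalised sums of many independent copies and couple the summands one after another. At each step we match those local averages in which the accumulated discrepancy is largest. This steering idea is borrowed from Blackwell's approachability theorem \cite{B} and from the exponential potentials used in prediction theory \cite{CL}. We also use the Markov decomposition on the torus from \cite{A}, and one step of a finite-range decomposition in the manner of \cite{BGM}.

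Section \ref{s2} collects estimates on Green functions, decomposes the fields and defines $\kappa(w)$. Section \ref{s3} proves \eqref{i1}--\eqref{i3} and \eqref{i4}. Section \ref{s4} treats level sets. The appendix shows that $\mathfrak m_d\neq0$.

Constants $c,c',\ldots$ are positive, depend only on $d$ and may change at each occurrence. The same applies to the constants implicit in $O(\cdot)$ and $\asymp$. We always assume that $N$ exceeds a suitable constant.

\section{Notation and preliminary results}\label{s2}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and the supremum norm on $\R^d$. Distances refer to the latter, and $d_\T(x,y)\coloneqq\min_v|x-y+Nv|_\infty$. For finitely supported $f$ on $\Z^d$ let $|f|_1\coloneqq\sum_x|f(x)|$ and $\langle f,u\rangle\coloneqq\sum_xf(x)u(x)$. The symbol $\nabla$ stands for any nearest-neighbour difference, and $\|\xi\|_2$ for the $L^2$-norm of a random variable. Discrete-time simple random walk is denoted by $(X_k)$, its transition operator by $P$, its expectation when started at $x$ by $E_x$, and its exit time from $U$ by $T_U$.

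We use three standard Gaussian tools, see \cite{BLM}, Chapters 5 and 13. The first is concentration: an $s$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2s^2}$. The second is the Sudakov--Fernique inequality: the expected maximum of a centered Gaussian vector is monotone in the $L^2$-norms of its increments. The third follows from Dudley's bound and concentration. If $Z$ is a centered Gaussian field with $\|Z(x)-Z(y)\|_2^2\leq\beta|x-y|_\infty$, and $Q_1,\ldots,Q_m$ are boxes of diameter at most $\rho$, then
\begin{equation}\label{dudley}
\E\max_{i\leq m}\max_{x,y\in Q_i}|Z(x)-Z(y)|\leq c\sqrt{\beta\rho\ln(2m)} .
\end{equation}
Finally, a coupling of a function of $\Psi$ with a function of $\varphi$ always extends to a coupling of the fields, by sampling from the conditional laws.

\subsection{Green functions on $\Z^d$ and on the torus}

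By \cite{L}, Theorems 1.5.4 and 1.5.5, there is $a_d>0$ such that
\begin{equation}\label{gasym}
g(x)\sim a_d|x|^{2-d}\ \text{ as }|x|\to\infty,\qquad|\nabla g(x)|\leq c(1+|x|)^{1-d}.
\end{equation}
Estimates of the following kind are known (compare \cite{AK}, Section 2.4.2). We include a proof for completeness. Let $\vartheta(u)\coloneqq\sum_{j\in\Z}e^{-\pi j^2u}$.

\begin{lemma}\label{lemK}
The function $K\coloneqq G-g$ satisfies $|\nabla^iK(x)|\leq cN^{2-d-i}$ for $|x|_\infty\leq N/2$ and $i=0,1,2$. Moreover,
\begin{equation}\label{md}
\lim_{N\to\infty}N^{d-2}K(0)=\mathfrak m_d\coloneqq\frac d{2\pi}\int_0^\infty\big(\vartheta(u)^d-1-u^{-d/2}\big)\,du .
\end{equation}
\end{lemma}

\begin{proof}
We have $K(x)=\int_0^\infty k_t(x)\,dt$ with $k_t(x)\coloneqq\sum_{v\neq0}p_t(x+Nv)-N^{-d}$. Let $|x|_\infty\leq3N/4$. Recall the standard bound $p_t(y)\leq cs^{-d/2}e^{-c'|y|^2/s}$, where $s=t\vee|y|$. For $t\leq N^2$ and $|y|\geq N/4$ it gives $p_t(y)\leq cs|y|^{-d-2}\leq cN|y|^{-d-1}$. Hence $|k_t(x)|\leq cN^{-d}$ for $t\leq N^2$. On the other hand, Fourier expansion gives
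\begin{equation}\label{fourier}
k_t(x)=N^{-d}\sum_{j\neq0}e^{2\pi ij\cdot x/N}e^{-t\lambda_j}-p_t(x),
\end{equation}
where $j$ ranges over $(-\frac N2,\frac N2]^d\cap\Z^d$ and $\lambda_j\coloneqq\frac1d\sum_l(1-\cos\frac{2\pi j_l}N)\geq c|j|^2/N^2$. So $|k_t(x)|\leq ct^{-d/2}$ for $t\geq N^2$, and integration yields $|K(x)|\leq cN^{2-d}$.

Since $(1-P)g=\mathbf 1_{\{0\}}$ and $(1-P)G=\mathbf 1_{N\Z^d}-N^{-d}$, the function $K(x)-N^{-d}|x|^2$ is harmonic for $|x|_\infty<N$. The difference estimates for harmonic functions (\cite{L}, Theorem 1.7.1) give the cases $i=1,2$.

For $t=\frac d{2\pi}N^2u$, formula \eqref{fourier} and the local limit theorem show that $N^dk_t(0)\to\vartheta(u)^d-1-u^{-d/2}$. The above bounds on $k_t$ allow dominated convergence, which proves \eqref{md}.
\end{proof}

Together with \eqref{gasym} this implies
\begin{equation}\label{Gdecay}
|G(x)|\leq c(1+d_\T(x,0))^{2-d},\qquad|\nabla G(x)|\leq c(1+d_\T(x,0))^{1-d}.
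\end{equation}
Splitting the sum at distance $w$, we also see that if $|f|_1\leq1$ and $|f|\leq Mw^{-d}$ with $M\geq1$, then
\begin{equation}\label{potential}
\sup_x\sum_y|f(y)|\,g(x-y)\leq cMw^{2-d}.
\end{equation}
The same holds with $|G|$ in place of $g$ if $f$ is supported in $B$.

\subsection{Two decompositions of the fields}

Let $U\subsetneq\Z^d$ be $N$-periodic with finite connected components. For $Z\in\{\varphi,\Psi\}$ put $Z^U(x)\coloneqq Z(x)-E_x[Z(X_{T_U})]$. By the Markov property of $\varphi$ and its analogue for $\Psi$ proved in \cite{A},
\begin{equation}\label{markov}
\begin{split}
&\text{the covariances of $\varphi^U$ and $\Psi^U$ are the Green functions of the walk}\\
&\text{on $\Z^d$ and on $\T$, respectively, killed on leaving $U$.}
\end{split}
\end{equation}

\begin{lemma}\label{lemharm}
Let $Q\subseteq\Z^d$ be a rectangular box with at most $N-1$ vertices per side, and let $x\in Q$ have distance $\rho$ from $Q^c$. Then $\|E_x[Z(X_{T_Q})]\|_2\leq c\rho^{-\alpha}$ for $Z\in\{\varphi,\Psi\}$.
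\end{lemma}

\begin{proof}
Let $\nu$ be the law of $X_{T_Q}$ and let $y$ belong to its support. No point of $y+N\Z^d$ lies in $Q$. Hence $d_\T(x,y)\geq\rho$, and optional stopping gives
\[
\sum_z\nu(z)g(z-y)=g(x-y),\qquad\sum_z\nu(z)G(z-y)=G(x-y)+N^{-d}E_x[T_Q].
\]
Both expressions are at most $c\rho^{2-d}$, since $E_x[T_Q]\leq cN^2$. Summing them against $\nu(y)$ gives the two variances.
\end{proof}

The second decomposition is translation invariant. For an integer $s\geq0$ let $\nu_s$ be the exit distribution from $\{|x|_\infty<s\}$ of the walk started at $0$. It is supported on $\{|x|_\infty=s\}$. It satisfies $\nu_s\leq c(1+s)^{1-d}$, because the walk from $0$ leaves a half-space at $z$ with probability at most $c|z|^{1-d}$ (see \cite{A}). For an integer $r\geq1$ let $\mu_r$ be the average of $\nu_s$ over $\lfloor r/2\rfloor\leq s\leq r-1$. This is a symmetric probability on $\{|x|_\infty\leq r-1\}$ with $\mu_r\leq cr^{-d}$. Put
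\[
\Psi_r\coloneqq\mu_r*\Psi,\qquad\varphi_r\coloneqq\mu_r*\varphi,\qquad\Gamma_r\coloneqq g-\mu_r*\mu_r*g .
\]
The covariances of $\varphi_r$ and $\Psi_r$ are $\mu_r*\mu_r*g$ and $\mu_r*\mu_r*G$. By \eqref{gasym} and \eqref{Gdecay}, for $2r-1\leq N$ they are bounded by $cr^{2-d}$ and their gradients by $cr^{1-d}$. So for $Z\in\{\varphi_r,\Psi_r\}$,
\begin{equation}\label{smooth}
\|Z(x)\|_2\leq cr^{-\alpha},\qquad\|Z(x)-Z(y)\|_2^2\leq cr^{1-d}|x-y|_\infty .
\end{equation}
The function $g-\nu_s*g$ is the Green function of the walk from $0$ killed on leaving $\{|x|_\infty<s\}$. Since $\Gamma_r=(g-\mu_r*g)+\mu_r*(g-\mu_r*g)$, it follows that
\begin{equation}\label{Gamma}
\Gamma_r\geq0,\qquad\Gamma_r(x)=0\ \text{ for }|x|_\infty\geq2r-2,\qquad|\Gamma_r|_1\leq cr^2 .
\end{equation}
Also $\Gamma_r$ is positive semidefinite, as its Fourier transform is $(1-\widehat\mu_r^{\,2})\widehat g\geq0$.

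\begin{lemma}\label{lemfr}
Let $2r-1\leq w$. Any coupling of $\Psi$ and $\varphi$ can be extended by an independent pair $(\chi,\zeta)$ with the following properties. The field $\chi$ is centered Gaussian with covariance $\Gamma_r$, the random variable $\zeta$ has $\|\zeta\|_2\leq cN^{-\alpha}$, and on $B$ the fields $\varphi_r+\chi$ and $\Psi_r+\chi-\zeta$ have the laws of $\varphi$ and $\Psi$. In particular,
\begin{equation}\label{reduce}
W(N,w)\leq\inf_\Q\E_\Q\|\Psi_r-\varphi_r\|_B+cN^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi'$ be a centered Gaussian field on $\T$ with covariance $\Gamma'\coloneqq\sum_v\Gamma_r(\cdot+Nv)$, and let $\zeta$ be its average over $\T$. Then $\Var\zeta=N^{-d}|\Gamma_r|_1\leq cN^{2-d}$, and $\chi'-\zeta$ has covariance $\Gamma'-N^{-d}|\Gamma_r|_1$. This function equals $G-\mu_r*\mu_r*G$, because both have zero average and the same image under $1-P$. For $x,y\in B$ and $v\neq0$ we have $|x-y+Nv|_\infty\geq w$, so $\Gamma'(x-y)=\Gamma_r(x-y)$ by \eqref{Gamma}. We may therefore take $\chi=\chi'$ on $B$.
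\end{proof}

\subsection{The variational constant}

Near a face of $B$ of codimension $k\in\{0,\ldots,d\}$, the set $B+N\Z^d$ looks like
\[
\mathbb O_k(w)\coloneqq\{x\in\Z^d\mid x_i\geq0\text{ or }x_i\leq-w\text{ for each }i\leq k\}.
\]
Write $x\equiv y$ if, for each $i\leq k$, the coordinates $x_i$ and $y_i$ are both non-negative or both negative. For finitely supported $f$ define
\[
\cI(f)\coloneqq\sum_{x\equiv y}f(x)f(y)g(x-y),\qquad\cJ(f)\coloneqq\sum_{x\not\equiv y}f(x)f(y)g(x-y).
\]
Both $\cI$ and $\cI+\cJ$ are non-negative. We set
\begin{align}
\Delta_k(w)&\coloneqq\sup\Big\{\big|\sqrt{\cI(f)+\cJ(f)}-\sqrt{\cI(f)}\big|\ \Big|\ \operatorname{supp}f\subseteq\mathbb O_k(w),\ |f|_1\leq1\Big\},\label{Delta}\\
\kappa(w)&\coloneqq\max_{1\leq k\leq d-1}\sqrt{2(d-k)}\;\Delta_k(w).\label{kappa}
\end{align}
Clearly $\Delta_0(w)=0$ and $\Delta_k(w)>0$ for $k\geq1$. Translating $f$ in direction $k+1$ shows that $\Delta_k(w)\leq\Delta_{k+1}(w)$. Since $|\cJ(f)|\leq cw^{2-d}$ in \eqref{Delta}, we have $\Delta_k(w)\leq cw^{-\alpha}$.

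The continuum versions $\cI^*,\cJ^*,\Delta_k^*,\kappa_*$ are defined by the same formulas, with integrals in place of sums and with the kernel $a_d|x-y|^{2-d}$. The supremum is then over bounded, measurable, compactly supported $F$ with $\int|F|\leq1$ that vanish unless $x_i\geq0$ or $x_i\leq-1$ for each $i\leq k$. As above, $0<\Delta_k^*\leq\sqrt{a_d}$ for $k\geq1$.

\begin{lemma}\label{lemkappa}
As $w\to\infty$ one has $w^\alpha\Delta_k(w)\to\Delta_k^*$. Hence $w^\alpha\kappa(w)\to\kappa_*$, and $\kappa(w)\asymp w^{-\alpha}$ for $w\geq1$. Moreover, for every $\eta\in(0,1)$ there is $M=M(\eta,d)\geq1$ such that, for all $w$ and $k$, the supremum in \eqref{Delta} is attained up to a factor $1-\eta$ by some $f$ supported in $[-Mw,Mw]^d$ with $|f|\leq Mw^{-d}$.
\end{lemma}

\begin{proof}
Associate with $f$ the function $F_f(u)\coloneqq w^df(\lfloor wu\rfloor)$ on $\R^d$. For fixed $M$, uniformly in $f$ with $|f|_1\leq1$ and $|f|\leq Mw^{-d}$,
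\begin{equation}\label{riemann}
w^{d-2}\cI(f)-\cI^*(F_f)\to0,\qquad w^{d-2}\cJ(f)-\cJ^*(F_f)\to0\qquad\text{as }w\to\infty .
\end{equation}
Indeed, for $\delta>0$ the pairs with $|x-y|\leq\delta w$ contribute at most $cM(\delta+1/w)^2$ to each term. On the other pairs the kernels converge uniformly by \eqref{gasym}.

Given $F$ admissible for $\Delta_k^*$, let $f_w(x)$ be its integral over $\{u\mid\lfloor wu\rfloor=x\}$. Then $f_w$ is admissible for $\Delta_k(w)$. The functions $F_{f_w}$ are uniformly bounded and converge to $F$ in $L^1$. By \eqref{riemann}, $\liminf w^\alpha\Delta_k(w)\geq\Delta_k^*$.

Conversely, fix $\delta\in(0,\frac14)$ and let $r=\lceil\delta w\rceil$ with $w$ large. For $f$ admissible for $\Delta_k(w)$, let $f'$ be $\mu_r*f$ translated by $(r,\ldots,r)$. Each of the $2^k$ pieces of $f$ stays in its class for $\equiv$. We have $\cJ(f')=\cJ(f)$ by \eqref{Gamma}, and $\cI(f')\leq\cI(f)$ because $\Gamma_r$ is positive semidefinite. As $|\sqrt{a+b}-\sqrt a|$ is non-increasing in $a$, the value of $f'$ in \eqref{Delta} is at least that of $f$. Now $|f'|\leq c(\delta w)^{-d}$, and $F_{f'}$ vanishes unless $u_i\geq0$ or $u_i\leq-(1-3\delta)$ for each $i\leq k$. By \eqref{riemann} and scaling, $\limsup w^\alpha\Delta_k(w)\leq(1-3\delta)^{-\alpha}\Delta_k^*$. Let $\delta\to0$.

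For the last assertion, use the functions $f_w$ built from one nearly optimal $F$ when $w$ is large. For the finitely many remaining $w$, use any nearly optimal $f$.
\end{proof}

The next lemma links these constants to the two fields.

\begin{lemma}\label{lemfold}
Let $w\leq N/2$.

\textup{(i)} Suppose that the support of $\widetilde f$ has diameter at most $N/2$ and lies in $\mathbb O_k(w)\cap([-\frac N2,\frac N2]^k\times[0,N-w]^{d-k})$. Let $f$ be the function on $B$ obtained by reducing the coordinates modulo $N$. Then
\begin{equation}\label{fold}
\begin{split}
\Var\langle f,\Psi\rangle&=\cI(\widetilde f)+\cJ(\widetilde f)+O(N^{2-d}|f|_1^2),\\
\Var\langle f,\varphi\rangle&=\cI(\widetilde f)+O(N^{2-d}|f|_1^2).
\end{split}
\end{equation}

\textup{(ii)} Let $Q=\prod_iQ_i$ be a box of diameter at most $N/2$ such that at most $k$ of the $Q_i$ meet two of the intervals $[0,N-w]+lN$, $l\in\Z$. If $f$ is supported in $B\cap(Q+N\Z^d)$, then
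\[
\big|\,\|\langle f,\Psi\rangle\|_2-\|\langle f,\varphi\rangle\|_2\big|\leq(\Delta_k(w)+cN^{-\alpha})|f|_1 .
\]
\end{lemma}

\begin{proof}
(i) By periodicity $\langle f,\Psi\rangle=\langle\widetilde f,\Psi\rangle$, so the first line follows from Lemma \ref{lemK}. Reduction modulo $N$ preserves $x-y$ if $x\equiv y$, and otherwise sends $x$ and $y$ to points at distance at least $N/2$. This gives the second line.

(ii) By monotonicity of $\Delta_k$ and symmetry, we may assume that exactly $Q_1,\ldots,Q_k$ meet two intervals. Translate $Q$ by an element of $N\Z^d$ so that these sides contain $-w$ and $0$, and the other sides meet no interval except $[0,N-w]$. The copy $\widetilde f$ of $f$ on $Q$ then satisfies the assumptions of (i), and the claim follows from \eqref{fold} and \eqref{Delta}.
\end{proof}

\section{Proof of the main results}\label{s3}

We first prove the two halves of \eqref{i2}, then treat small boxes, and finally combine the results in Theorem \ref{main}. In the first two subsections we write
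\[
n\coloneqq N/w,\qquad\Lambda\coloneqq\ln n,\qquad\ell\coloneqq\lceil w\Lambda\rceil .
\]
There $n$ is large, and all limits are taken as $n\to\infty$, uniformly in $w\geq1$.

\subsection{A lower bound for all couplings}

\begin{proposition}\label{lower}
For every $\eta\in(0,1)$ there is $M=M(\eta,d)$ with the following property. There are at most $N^d$ functions $f_j$ on $B$, with $|f_j|_1\leq1$ and $|f_j|\leq Mw^{-d}$, such that uniformly over all couplings,
\[
\Q\Big[\max_j|\langle f_j,\Psi-\varphi\rangle|\geq(1-\eta)\kappa(w)\sqrt\Lambda\Big]\to1 .
\]
\end{proposition}

\begin{proof}
Let $k$ attain the maximum in \eqref{kappa}. Take $f$ and $M$ from Lemma \ref{lemkappa} with $\eta/2$ in place of $\eta$. Let $\mathbb J$ be the set of $j\in\ell\Z^d$ with $j_i=0$ for $i\leq k$ and $N/4\leq j_i\leq N/2$ for $i>k$. Then $\ln|\mathbb J|\sim(d-k)\Lambda$. For $j\in\mathbb J$ let $f_j$ be $f(\cdot-j)$ reduced modulo $N$.

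By \eqref{fold}, the variables $\xi_j\coloneqq w^\alpha\langle f_j,\Psi\rangle$ have variance $s^2+o(1)$, where $s\coloneqq w^\alpha\sqrt{\cI(f)+\cJ(f)}$ is bounded by \eqref{potential}. The supports of different $f_j$ are at $d_\T$-distance at least $\ell/2$, so the covariances are $O(\Lambda^{2-d})$. The Sudakov--Fernique inequality, comparing from both sides with independent variables, gives $\E\max_j\xi_j=(s+o(1))\sqrt{2\ln|\mathbb J|}$. By concentration,
\[
\max_j\langle f_j,\Psi\rangle=\big(\sqrt{\cI(f)+\cJ(f)}+o(w^{-\alpha})\big)\sqrt{2(d-k)\Lambda}
\]
with probability tending to one. The same holds for $\varphi$ with $\sqrt{\cI(f)}$. These two statements concern only the marginals. The difference of the two maxima is at most $\max_j|\langle f_j,\Psi-\varphi\rangle|$ in absolute value, and $\kappa(w)\geq cw^{-\alpha}$. The claim follows.
\end{proof}

\subsection{An asymptotically optimal coupling}

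We smooth the fields and pass to a net. Set
\[
r\coloneqq\lceil w/\ln\Lambda\rceil,\qquad b\coloneqq\lceil w/\Lambda\rceil,\qquad\net\coloneqq B\cap b\Z^d,\qquad D\coloneqq w^\alpha(\Psi_r-\varphi_r).
\]
Then $|\net|\leq(2n\Lambda)^d$. By \eqref{smooth}, under every coupling,
\begin{equation}\label{apriori}
\|D(x)\|_2\leq v\coloneqq c(\ln\Lambda)^\alpha,\qquad\E\|D\|_\net^2\leq cv^2\Lambda,\qquad\E\|D\|_B\leq\E\|D\|_\net+o(\sqrt\Lambda).
\end{equation}
For the last bound, apply \eqref{dudley} to $\Psi_r$ and to $\varphi_r$ on the boxes $j+\{0,\ldots,b-1\}^d$, $j\in\net$. Their diameter is at most $w/\Lambda$, so the error is at most $c(\ln\Lambda)^{(d-1)/2}$.

Smoothing narrows the gap to $w'\coloneqq w-2(r-1)$. Either $w\leq\ln\Lambda$ and $w'=w$, or $w>\ln\Lambda$ and $w'/w\geq1-2/\ln\Lambda$. Lemma \ref{lemkappa} therefore gives
\begin{equation}\label{wprime}
w^\alpha\Delta_k(w')=w^\alpha\Delta_k(w)+o(1).
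\end{equation}
For $j\in\net$ let $k(j)$ be the number of coordinates of $j$ within distance $w\Lambda^4$ of $N\Z$, and define the weight
\[
\omega_j(x)\coloneqq\exp\big(-d_\T(x,j)/(w\Lambda^2)\big),\qquad x\in\Z^d .
\]
The next proposition provides one step of the construction. It couples all localisations of a given test function almost optimally at the same time.

\begin{proposition}\label{onestep}
Let $q:\net\to[1,n]$ and $u:\net\to\R$ satisfy $|u|\leq q$. There is a coupling of $\Psi$ and $\varphi$ under which, for all $j\in\net$,
\begin{equation}\label{onestepeq}
\|\langle\omega_ju,D\rangle\|_2\leq\big(w^\alpha\Delta_{k(j)}(w)+o(1)\big)S_j,\qquad S_j\coloneqq\sum_{x\in\net}\omega_j(x)q(x).
\end{equation}
The term $o(1)$ is uniform in $u$, $q$ and $j$.
\end{proposition}

\begin{proof}
Fix an $N$-periodic set $A\subseteq\Z$ whose consecutive points are between $\ell$ and $2\ell$ apart. For $\tau\in\{0,\ldots,N-1\}^d$ let $U\coloneqq\{x\mid x_i\notin A+\tau_i\text{ for all }i\}$. Its components are boxes of diameter less than $2\ell$. A \emph{cell} is a set $Q+N\Z^d$ with $Q$ such a component. Call $x\in\net$ \emph{good} if its distance from $U^c$ exceeds $w\sqrt\Lambda$, and \emph{bad} otherwise. For uniformly random $\tau$, a given point is bad with probability at most $c\Lambda^{-1/2}$.

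We first fix $\tau$. For a cell $C$ let $u_C$ be the restriction of $u$ to the good points of $C$, and put $f_C\coloneqq\mu_r*u_C$. Then $|f_C|_1\leq|u_C|_1$ and $\langle u_C,D\rangle=w^\alpha\langle f_C,\Psi-\varphi\rangle$. The support of $f_C$ lies in $C$, at distance at least $w\sqrt\Lambda/2$ from $U^c$. Put
\[
\xi_C\coloneqq\langle f_C,\Psi^U\rangle,\qquad\xi_C'\coloneqq\langle f_C,\varphi^U\rangle .
\]
By Lemma \ref{lemharm} and $\alpha\geq\frac12$,
\begin{equation}\label{cellerror}
\|\langle f_C,\Psi\rangle-\xi_C\|_2+\|\langle f_C,\varphi\rangle-\xi_C'\|_2\leq cw^{-\alpha}\Lambda^{-1/4}|u_C|_1 .
\end{equation}
By \eqref{markov} the $\xi_C$ are independent, and so are the $\xi'_C$. Hence there is a coupling $\Q_\tau$ of the fields under which $\xi_C=\|\xi_C\|_2\gamma_C$ and $\xi'_C=\|\xi'_C\|_2\gamma_C$ for all $C$, with independent standard Gaussians $\gamma_C$. Under $\Q_\tau$ we have $\|\xi_C-\xi_C'\|_2=|\,\|\xi_C\|_2-\|\xi_C'\|_2|$. Using \eqref{cellerror} twice,
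\[
\|\langle u_C,D\rangle\|_2\leq w^\alpha\big|\,\|\langle f_C,\Psi\rangle\|_2-\|\langle f_C,\varphi\rangle\|_2\big|+c\Lambda^{-1/4}|u_C|_1 .
\]
The function $f_C$ is supported in $\{1-r,\ldots,N-w+r-1\}^d$, which is a translate of $B_{N,w'}$. Let $k_C$ be the number of coordinate projections of $C$ that come within distance $w$ of $N\Z$. Only the corresponding sides can cross a gap. By stationarity, Lemma \ref{lemfold}(ii) and \eqref{wprime},
\begin{equation}\label{cell}
\|\langle u_C,D\rangle\|_2\leq\big(w^\alpha\Delta_{k_C}(w)+o(1)\big)|u_C|_1 .
\end{equation}

Now fix $j$. For $x\in C$ we have $0\leq\omega_j(x)-\min_C\omega_j\leq c\Lambda^{-1}\omega_j(x)$. By \eqref{apriori}, under $\Q_\tau$,
\begin{equation}\label{three}
\|\langle\omega_ju,D\rangle\|_2\leq\sum_C\big(\min_C\omega_j\big)\|\langle u_C,D\rangle\|_2+\frac{cv}\Lambda S_j+v\sum_{x\text{ bad}}\omega_j(x)q(x).
\end{equation}
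Cells within $d_\T$-distance $w\Lambda^4/2$ of $j$ have $k_C\leq k(j)$. By \eqref{cell} they contribute at most $(w^\alpha\Delta_{k(j)}(w)+o(1))S_j$. The other cells contribute at most $cn|\net|e^{-\Lambda^2/2}=o(1)$, and $S_j\geq q(j)\geq1$.

Finally, let $\Q$ be the average of the couplings $\Q_\tau$ over $\tau$. The $L^2(\Q)$-norm is the $L^2$-norm in $\tau$ of the $L^2(\Q_\tau)$-norms. By Minkowski's inequality, the last term of \eqref{three} contributes at most $cv\Lambda^{-1/4}S_j$. Since $v\Lambda^{-1/4}\to0$, this proves \eqref{onestepeq}.
\end{proof}

\begin{proposition}\label{upper}
One has $W(N,w)\leq(1+o(1))\kappa(w)\sqrt\Lambda$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. For $j\in\net$ put
\[
s_j\coloneqq w^\alpha\Delta_{k(j)}(w)+\eta,\qquad t_j\coloneqq s_j\sqrt{2(d-k(j)+\eta)\Lambda},\qquad\lambda_j\coloneqq t_j/s_j^2 .
\]
Then $\lambda_j\leq c\sqrt\Lambda/\eta$. Since $\Delta_0(w)=0$ and $w^\alpha\Delta_d(w)\leq c$, we also have
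\begin{equation}\label{tmax}
\max_jt_j\leq(w^\alpha\kappa(w)+c\sqrt\eta)\sqrt\Lambda .
\end{equation}

\emph{The potentials.} Let $\theta(t)\coloneqq\Lambda\tanh(\sqrt{1+t^2}/\Lambda)$. This function is increasing in $|t|$ and has bounded derivatives of all orders. It satisfies $0\leq\theta\leq\Lambda$, $\theta(0)\leq1$, $|\theta'|\leq1$ and $|\theta''|\leq3$. Since $\tanh y\geq y-y^3/3$ for $y\geq0$, we have $\theta(t)\geq|t|-1$ for $|t|\leq\Lambda^{2/3}$. For $z\in\R^\net$ define
\[
S_j(z)\coloneqq\sum_{x\in\net}\omega_j(x)e^{\theta(z_x)},\qquad\Phi_j(z)\coloneqq S_j(z)^{\lambda_j}.
\]
Given $z$, let $\Q_z$ be the coupling from Proposition \ref{onestep} for $q(x)=e^{\theta(z_x)}$ and $u(x)=\theta'(z_x)q(x)$. The second derivative of $\Phi_j$ in direction $D$ satisfies
\[
\frac{\Phi_j''(z)[D,D]}{\Phi_j(z)}\leq\lambda_j^2\,\frac{\langle\omega_ju,D\rangle^2}{S_j(z)^2}+\frac{4\lambda_j}{S_j(z)}\sum_{x\in\net}\omega_j(x)q(x)D(x)^2 .
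\]
By \eqref{onestepeq} and \eqref{apriori}, for large $n$ and all $z$ and $j$,
\begin{equation}\label{drift}
\tfrac12\E_{\Q_z}\Phi_j''(z)[D,D]<\beta_j\Phi_j(z),\qquad\beta_j\coloneqq\tfrac12\lambda_j^2s_j^2+2\lambda_jv^2 .
\end{equation}
These finitely many strict inequalities persist in a neighbourhood of $z$ with the same coupling. Covering $\R^\net$ by countably many such neighbourhoods, we may assume that $z\mapsto\Q_z$ is measurable and satisfies \eqref{drift}.

\emph{The coupling.} Let $m\geq1$ and $Z_0=0$. For $i=1,\ldots,m$, conditionally on the past, sample $(\Psi^{(i)},\varphi^{(i)})$ from $\Q_{Z_{i-1}}$. Let $D^{(i)}$ be the corresponding field $D$ on $\net$, and put $Z_i\coloneqq Z_{i-1}+m^{-1/2}D^{(i)}$. The conditional law of $\Psi^{(i)}$ given the past is always that of $\Psi$, so the $\Psi^{(i)}$ are independent copies of $\Psi$. Likewise the $\varphi^{(i)}$ are independent copies of $\varphi$. Therefore
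\[
\Psi\coloneqq m^{-1/2}\sum_{i\leq m}\Psi^{(i)},\qquad\varphi\coloneqq m^{-1/2}\sum_{i\leq m}\varphi^{(i)}
\]
defines a coupling $\Q$, under which $D=Z_m$ on $\net$.

The increments $D^{(i)}$ are conditionally centered, and their third moments are bounded in terms of the marginals. The function $\Phi_j$ is at least $1$ and has bounded third derivatives. Taylor's formula and \eqref{drift} give
\[
\E\Phi_j(Z_i)\leq\big(1+\beta_j/m+Cm^{-3/2}\big)\E\Phi_j(Z_{i-1}),
\]
where $C$ may depend on $N$, $w$ and $\eta$, but not on $m$. We choose $m$ so large that $\E\Phi_j(Z_m)\leq2e^{\beta_j}\Phi_j(0)$ for all $j$.

\emph{The union bound.} We have $S_j(0)\leq c(w\Lambda^2/b)^d\leq c\Lambda^{3d}$ and $\Phi_j(z)\geq e^{\lambda_j\theta(z_j)}$. Since $t_j\leq\Lambda^{2/3}$, Markov's inequality yields
\begin{align*}
\Q[|D(j)|>t_j]&\leq2\exp\Big(-\lambda_jt_j+\tfrac12\lambda_j^2s_j^2+\lambda_j\big(1+2v^2+\ln(c\Lambda^{3d})\big)\Big)\\
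&=n^{-(d-k(j)+\eta)+o(1)} .
\end{align*}
The number of $j\in\net$ with $k(j)=k$ is at most $c\Lambda^{5k}(n\Lambda)^{d-k}=n^{d-k+o(1)}$. Hence $\Q[\|D\|_\net>\max_jt_j]\leq n^{-\eta+o(1)}$. By the Cauchy--Schwarz inequality, \eqref{apriori} and \eqref{tmax},
\[
\E_\Q\|D\|_B\leq\big(w^\alpha\kappa(w)+c\sqrt\eta+o(1)\big)\sqrt\Lambda .
\]
As $\eta$ is arbitrary and $w^\alpha\kappa(w)\geq c$, the claim follows from \eqref{reduce}.
\end{proof}

\subsection{Small boxes}

In a box much smaller than the torus, the main part of the error is a random constant.

\begin{proposition}\label{small}
There is $c_0>0$, depending only on $d$, such that for $L\leq c_0N$,
\begin{equation}\label{smalleq}
W(N,w)=(2\pi)^{-1/2}\sqrt{\capa(B)}\,\big(|K(0)|+O(LN^{1-d})\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $e_B$ be the normalised equilibrium measure of $B$. It is a probability on $B$ with $g*e_B=\sigma^2$ on $B$, where $\sigma^{-2}=\capa(B)\asymp L^{d-2}$ (see \cite{L}, Section 2.2). Put $K_1\coloneqq K-K(0)$. By Lemma \ref{lemK}, for small $c_0$ we have $|K(0)|/\sigma^2\leq cL/N\leq\frac12$, and $|K_1(x)|\leq cLN^{1-d}$ for $|x|_\infty\leq4L$.

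The variances of $\langle e_B,\varphi\rangle$ and $\langle e_B,\Psi\rangle$ are $\sigma^2$ and $\sigma^2+K(0)+O(LN^{1-d})$. Under any coupling,
\[
\E\|\Psi-\varphi\|_B\geq\big|\E|\langle e_B,\Psi\rangle|-\E|\langle e_B,\varphi\rangle|\big|=\sqrt{\tfrac2\pi}\,\Big|\sqrt{\sigma^2+K(0)+O(LN^{1-d})}-\sigma\Big| .
\]
Expanding the square root gives the lower bound in \eqref{smalleq}.

For the upper bound we regard all kernels as matrices indexed by $B$. Let $a\coloneqq\sqrt{1+K(0)/\sigma^2}-1$ and $Z_0\coloneqq\varphi+a\langle e_B,\varphi\rangle$ on $B$. Then $\E\|Z_0-\varphi\|_B=\sqrt{2/\pi}\,|a|\sigma$, which has the form \eqref{smalleq}. The covariance $\Sigma_0$ of $Z_0$ has entries $g(x-y)+K(0)$. It remains to couple $Z_0$ to $\Psi$ with error $O(L^{d/2}N^{1-d})$.

For $f$ on $B$, the Cauchy--Schwarz inequality applied to $\langle f,ge_B\rangle$ gives $\sigma^2(\sum f)^2\leq\langle f,gf\rangle$. So $\Sigma_0\geq g/2$ as quadratic forms, and for $0\leq t\leq1$,
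\[
\Sigma_t\coloneqq\Sigma_0+tK_1=(1-t)\Sigma_0+tG\geq\tfrac12(1-t)g .
\]
The matrix $\Sigma_1=G$ is invertible too, because $B$ does not cover the torus. Let $Z_t$ solve $\dot Z_t=\frac12K_1\Sigma_t^{-1}Z_t$. Its covariance and $\Sigma_t$ solve the same linear differential equation with the same initial value. Hence $Z_t$ has covariance $\Sigma_t$, and $Z_1$ has the law of $\Psi$ on $B$. Moreover,
\[
\Var\langle f,\dot Z_t\rangle=\tfrac14\langle K_1f,\Sigma_t^{-1}K_1f\rangle\leq\frac{\langle K_1f,g^{-1}K_1f\rangle}{2(1-t)}\leq\frac{\langle u,(1-P)u\rangle}{2(1-t)}
\]
for every finitely supported $u$ on $\Z^d$ that equals $K_1f$ on $B$, by the Dirichlet principle. Take for $u$ the product of $K_1*f$ and $(1-\operatorname{dist}(\cdot,B)/L)_+$. Its support has at most $cL^d$ points. By Lemma \ref{lemK}, $|\nabla u|\leq cN^{1-d}$ if $f=\mathbf 1_{\{x\}}$, and $|\nabla u|\leq cN^{1-d}|x-y|_\infty/L$ if $f=\mathbf 1_{\{x\}}-\mathbf 1_{\{y\}}$. Thus
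\[
\|\dot Z_t(x)\|_2^2\leq\frac{cL^dN^{2-2d}}{1-t},\qquad\|\dot Z_t(x)-\dot Z_t(y)\|_2^2\leq\frac{cL^dN^{2-2d}}{1-t}\,\frac{|x-y|_\infty}L .
\]
By \eqref{dudley}, $\E\|\dot Z_t\|_B\leq c(1-t)^{-1/2}L^{d/2}N^{1-d}$. Integration over $t$ finishes the proof.
\end{proof}

\subsection{The optimal error and the critical width}

\begin{theorem}\label{main}
Let $d\geq3$.

\textup{(i)} For all $N\geq c$ and $1\leq w\leq N$, one has $W(N,w)\asymp\big(\frac L{Nw}\big)^\alpha\sqrt{\ln(2N/w)}$.

\textup{(ii)} If $w/N\to0$, then $W(N,w)\sim\kappa(w)\sqrt{\ln(N/w)}$. Moreover, the ratio
\[
R_N\coloneqq\frac{\|\Psi-\varphi\|_B}{\kappa(w)\sqrt{\ln(N/w)}}
\]
tends to $1$ in probability under suitable couplings, and $\sup_\Q\Q[R_N<1-\eta]\to0$ for every $\eta>0$.

\textup{(iii)} If $L/N\to0$, then $W(N,w)\sim(2\pi)^{-1/2}|\mathfrak m_d|N^{2-d}\sqrt{\capa(B)}$.
\end{theorem}

\begin{proof}
(ii) The last claim follows from Proposition \ref{lower}, since $|f_j|_1\leq1$. It implies $\sup_\Q\E_\Q(1-R_N)_+\to0$. Proposition \ref{upper} provides couplings with $\E R_N\leq1+o(1)$. Hence $\inf_\Q\E_\Q R_N\to1$, and under those couplings $\E|R_N-1|=\E R_N-1+2\E(1-R_N)_+\to0$.

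(iii) Combine Proposition \ref{small} with \eqref{md} and the fact that $\mathfrak m_d\neq0$ (Lemma \ref{lemA}).

(i) Fix a sufficiently small constant $c_1$. For $w\leq c_1N$ the claim follows from (ii), which holds along every sequence, and from $\kappa(w)\asymp w^{-\alpha}$. For $L\leq c_1N$ it follows in the same way from (iii). In the remaining range, $W(N,w)$ lies between its values at $L=\lfloor c_1N\rfloor$ and at $w=\lfloor c_1N\rfloor$, because it increases with the box. Both values are of order $N^{-\alpha}$, as required.
\end{proof}

\begin{corollary}\label{threshold}
For all $\eps>0$ and $\eta\in(0,1)$ the dichotomy \eqref{i4} holds. There are couplings under which $\|\Psi-\varphi\|_B\to0$ in probability if and only if $w^{d-2}/\ln N\to\infty$.
\end{corollary}

\begin{proof}
By monotonicity in the box we may assume that $w=\lceil(1+\eta)w_c\rceil$ or $w=\lfloor(1-\eta)w_c\rfloor$. Then $\kappa(w)\sqrt{\ln(N/w)}\to\eps(1\pm\eta)^{-\alpha}$ by Lemma \ref{lemkappa}, and Theorem \ref{main}(ii) gives \eqref{i4}. If $w^{d-2}/\ln N\to\infty$, then $W(N,w)\to0$ by Theorem \ref{main}(i). Otherwise $w\leq\frac12w_c(N,\eps)$ along a subsequence for some $\eps>0$.
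\end{proof}

\begin{remark}
1) In the coupling of \cite{A}, the difference $\Psi-\varphi$ is the difference of the two harmonic averages in Lemma \ref{lemharm}, for a box $Q$ with $N-2$ vertices per side. That lemma and a union bound show that the error exceeds $\eps$ at some point at distance at least $\rho$ from $Q^c$ with probability at most $4N^d\exp(-c\eps^2\rho^{d-2})$. So this coupling already reaches the critical width up to a constant factor. The adaptive construction serves to obtain the exact constant.

2) We do not know a closed form for $\kappa_*$. When $w$ and $L$ are both comparable to $N$, Theorem \ref{main} gives the order of $W(N,w)$ but not its leading constant. \qed
\end{remark}

\section{Application to level sets}\label{s4}

For $h\in\R$ and $\eps>0$ let $\mathcal S(h,\eps)$ be the event that
\[
\{x\in B\mid\varphi(x)\geq h+\eps\}\subseteq\{x\in B\mid\Psi(x)\geq h\}\subseteq\{x\in B\mid\varphi(x)\geq h-\eps\}.
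\]
This is the form of the approximation that is applied to percolation in \cite{A}. It does not force the two fields to be uniformly close. However, the local density of a level set determines the local average of the field to first order, and so the obstruction of Proposition \ref{lower} remains.

\begin{theorem}\label{level}
Let $\eta\in(0,1)$.

\textup{(i)} If $\eps>0$ and $w\geq(1+\eta)w_c(N,\eps)$, there are couplings under which, with probability tending to one, $\mathcal S(h,\eps)$ holds for all $h\in\R$ simultaneously.

\textup{(ii)} For every $h\in\R$ there is $\eps_0=\eps_0(h,\eta,d)>0$ such that, if $0<\eps<\eps_0$ and $w\leq(1-\eta)w_c(N,\eps)$, then $\sup_\Q\Q[\mathcal S(h,\eps)]\to0$ as $N\to\infty$.

In particular, \eqref{i5} holds.
\end{theorem}

\begin{proof}
Part (i) is immediate from Corollary \ref{threshold}. For (ii) we may assume that $w=\lfloor(1-\eta)w_c\rfloor$ and $\eps<1$. In this proof $C$ denotes constants depending only on $d$ and $\eta$, and limits are taken as $N\to\infty$ with $\eps$ fixed. We have $w\to\infty$ and
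\begin{equation}\label{weps}
w^{2-d}\ln N\leq C\eps^2 .
\end{equation}
Since $\kappa(w)\sqrt{\ln(N/w)}\to\eps(1-\eta)^{-\alpha}$, Proposition \ref{lower} provides $\delta>0$ and $M$, depending only on $d$ and $\eta$, and functions $f_j$ such that with high probability
\begin{equation}\label{obstruction}
\max_j|\langle f_j,\Psi-\varphi\rangle|\geq(1+\delta)\eps .
\end{equation}
Let $\mathcal F$ consist of the positive and the negative parts of the $f_j$, so that $|\mathcal F|\leq2N^d$. Let $H(t)$ be the probability that $\varphi(0)\geq t$, and let $\mathsf p=-H'$ be the density of $\varphi(0)$. We claim that for $Z\in\{\varphi,\Psi\}$ and fixed $t\in\R$, with high probability, all $f\in\mathcal F$ satisfy
\begin{equation}\label{linear}
|\langle f,Z\rangle|\leq C\eps,\qquad\big|\langle f,\mathbf 1_{\{Z\geq t\}}\rangle-H(t)|f|_1-\mathsf p(t)\langle f,Z\rangle\big|\leq C\eps^2 .
\end{equation}

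By \eqref{potential}, $\Var\langle f,Z\rangle\leq Cw^{2-d}$. The first bound follows from \eqref{weps} and a union bound. For the second, take $r=\lceil\sqrt w\rceil$. By Lemma \ref{lemfr} we may realise $Z=V+\chi-\zeta$ on $B$. Here $V$ is independent of $\chi$ and has the law of $\varphi_r$ or $\Psi_r$, and $\zeta\to0$ in probability (with $\zeta=0$ for $Z=\varphi$).

The variable $\langle f,V^2\rangle^{1/2}$ has mean at most $cr^{-\alpha}=o(1)$ by \eqref{smooth}. As a function of a standard Gaussian vector generating $V$, its squared Lipschitz constant is the spectral radius of the matrix $(\Cov(V(x),V(y))f(y))_{x,y\in B}$. By \eqref{potential}, the absolute row sums of this matrix are at most $Cw^{2-d}$. Concentration and \eqref{weps} give, with high probability,
\begin{equation}\label{quad}
\max_{f\in\mathcal F}\langle f,V^2\rangle\leq C\eps^2 .
\end{equation}
Let $\phi_+$ increase linearly from $0$ to $1$ on $[t-2\eps^2,t-\eps^2]$ and be constant on either side. Define $\phi_-$ likewise on $[t+\eps^2,t+2\eps^2]$. When $|\zeta|\leq\eps^2$ we have $\phi_-(V+\chi)\leq\mathbf 1_{\{Z\geq t\}}\leq\phi_+(V+\chi)$.

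The covariance of $\chi$ has operator norm at most $cr^2$ by \eqref{Gamma}, and $\sum f^2\leq Mw^{-d}$. Given $V$, the variables $\langle f,\phi_\pm(V+\chi)\rangle$ and $\langle f,\chi\rangle$ therefore have squared Lipschitz constants at most $C\eps^{-4}r^2w^{-d}$. By \eqref{weps} this is $o(1/\ln N)$. So with high probability they are all within $o(1)$ of their conditional means. Since $\Var\chi(x)=\Gamma_r(0)\to g(0)$, we have, uniformly in $x$ and $V$,
\begin{align*}
\E\big[\phi_\pm(V(x)+\chi(x))\,\big|\,V\big]&=H(t-V(x))+O(\eps^2)+o(1)\\
&=H(t)+\mathsf p(t)V(x)+O(V(x)^2+\eps^2)+o(1).
\end{align*}
Summing against $f$, and using \eqref{quad} and $\langle f,V\rangle=\langle f,Z\rangle+o(1)$, proves \eqref{linear}.

Each statement \eqref{linear} concerns only one marginal, so it holds under every coupling. Apply it to $(\Psi,h)$ and to $(\varphi,h\pm\eps)$. On $\mathcal S(h,\eps)$, every $f\in\mathcal F$ satisfies
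\[
\langle f,\mathbf 1_{\{\varphi\geq h+\eps\}}\rangle\leq\langle f,\mathbf 1_{\{\Psi\geq h\}}\rangle\leq\langle f,\mathbf 1_{\{\varphi\geq h-\eps\}}\rangle .
\]
Expanding $H$ and $\mathsf p$ around $h$ gives $|\langle f,\Psi-\varphi\rangle|\leq\eps|f|_1+C\eps^2/\mathsf p(h)$. Adding the bounds for the two parts of $f_j$, we obtain
\[
\max_j|\langle f_j,\Psi-\varphi\rangle|\leq\eps+C\eps^2/\mathsf p(h).
\]
For $\eps<\delta\,\mathsf p(h)/C$ this contradicts \eqref{obstruction}. Hence $\mathcal S(h,\eps)$ has vanishing probability, uniformly over all couplings.
\end{proof}

\appendix
\section{Appendix}

The constant $\mathfrak m_d$ is a multiple of a value of the Epstein zeta function of $\Z^d$. In high dimensions that function has real zeros in the critical strip (see \cite{TS}), so the non-vanishing of $\mathfrak m_d$ has to be checked. It is used only in parts (i) and (iii) of Theorem \ref{main}.

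\begin{lemma}\label{lemA}
One has $\mathfrak m_d<0$ for $3\leq d\leq10$ and $\mathfrak m_d>0$ for $d\geq11$.
\end{lemma}

\begin{proof}
Split the integral \eqref{md} at $u=1$ and use $\vartheta(u)=u^{-1/2}\vartheta(1/u)$ on $(0,1)$. This gives
\[
\frac{2\pi}d\,\mathfrak m_d=J_d-\frac d{d-2},\qquad J_d\coloneqq\int_1^\infty(\vartheta(u)^d-1)(1+u^{d/2-2})\,du .
\]
The difference $J_d-\frac d{d-2}$ increases with $d$. It therefore suffices to show that $J_{10}<\frac54$ and $J_{11}>\frac{11}9$. The function
\[
A(a)\coloneqq\int_1^\infty e^{-au}(1+u^3)\,du=e^{-a}\big(2a^{-1}+3a^{-2}+6a^{-3}+6a^{-4}\big)
\]
satisfies $0.0516<A(\pi)<0.0517$ and $0.00078<A(2\pi)<0.00079$. Put $q=e^{-\pi u}$. Since $\vartheta^{11}-1\geq22q+220q^2$, we get
\[
J_{11}\geq22A(\pi)+220A(2\pi)>1.3>\tfrac{11}9 .
\]
The function $(\vartheta^{10}-1-20q)/q^2$ is a power series in $q$ with non-negative coefficients. For $u\geq1$ it is thus bounded by its value at $u=1$. That value is below $240$, because $\vartheta(1)<1.0865$ and hence $\vartheta(1)^{10}<2.3$. Therefore
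\[
J_{10}\leq20A(\pi)+240A(2\pi)<1.23<\tfrac54 .\qedhere
\]
\end{proof}

\end{document}
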